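\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sm}{\!\setminus\!}
\newcommand{\hone}{{\mathcal H}^1}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dist}{\mathop{\rm dist}}

\title[The unilateral slope by truncation]
{A short proof of the formula for the unilateral slope\\ of the Mumford-Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dal Maso and Toader computed the unilateral slope of the Mumford-Shah functional at a smooth crack. We obtain their formula, with an explicit remainder, from one truncation and one integration by parts. We also give an elementary proof of their formula for the relaxed slope, under weaker hypotheses.
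\end{abstract}
\maketitle

\section{INTRODUCTION}

The slope of a functional on a metric space measures its largest rate of decrease near a point, and it is the starting point of the metric theory of gradient flows (see \cite{AGS}). In \cite{DT} Dal Maso and Toader adapted this notion to the Mumford-Shah functional, allowing only those variations in which the crack does not heal. This paper gives simpler proofs of their two theorems.

Let $\Om\subset\R^2$ be a bounded open set with $C^1$ boundary. We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and the scalar product of $L^2$, and we follow \cite{AFP} for the space $SBV(\Om)$. In particular $\nabla u$ is the approximate gradient of $u$, $S(u)$ is its jump set, and $[u]$ is its jump. If $S\subset\Om$ and $\hone(S)<+\infty$, then $SBV^2(\Om,S)$ consists of the functions $u\in SBV(\Om)\cap L^2(\Om)$ with $\|\nabla u\|<+\infty$ and $\hone(S(u)\sm S)=0$. The energy and the unilateral slope of such a pair $(u,S)$ are
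$$
\F(u,S):=\|\nabla u\|^2+\hone(S)\,,\qquad
|\partial\F|(u,S):=\limsup_{v\to u}\frac{(\F(u,S)-\F(v,S\cup S(v)))^+}{\|v-u\|}\,,
$$
where $v\in SBV(\Om)$ tends to $u$ in $L^2(\Om)$. Restricting $v$ to have the same trace as $u$ on $\partial\Om$ defines the slope $|\partial\F|_b(u,S)\le|\partial\F|(u,S)$.

The main result concerns a crack $S$ which is a one dimensional $C^1$ manifold without boundary. As in \cite{DT}, it is understood that $S$ is closed in $\Om$ and has finite length, and that $S$ and $\Om\sm S$ have finitely many connected components. All this is automatic if $S$ is compact. The following statement is \cite[Theorem~1.2]{DT}, with the addition of inequality (\ref{main}).

\begin{theorem}\label{smooth}
Let $S$ be as above, and let $u$ be of class $C^1$ up to the boundary on each connected component of $\Om\sm S$. Suppose that $-\Delta u=f\in L^2(\Om)$ in ${\mathcal D}'(\Om\sm S)$ and that $\partial u/\partial n=0$ on $S$. Let $L>0$ be a bound for $|\nabla u|$. Then
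\begin{equation}\label{main}
\F(u,S)-\F(v,S\cup S(v))\le 2\|f\|\,\|v-u\|+16L^4\|v-u\|^2
\end{equation}
for every $v\in SBV(\Om)\cap L^2(\Om)$ with the same trace as $u$ on $\partial\Om$, and $|\partial\F|_b(u,S)=2\|f\|$.

If also $\partial u/\partial n=0$ on $\partial\Om$, then (\ref{main}) holds with no condition on the trace of $v$, and $|\partial\F|(u,S)=2\|f\|$.
\end{theorem}

The difficulty is to show that new cracks cannot increase the slope. We take from \cite{DT} the observation that a new crack with a small opening releases less energy than its length costs. In \cite{DT} small openings are obtained, within an argument by contradiction, from auxiliary minimum problems, the compactness theorem in $SBV$, a covering by discs whose boundaries avoid the new crack, and a maximum principle. We simply truncate $v-u$ at a fixed small height. This alters $v$ on a set of area $O(\|v-u\|^2)$, and on that set one cannot save more than the energy of $u$, whose density is at most $L^2$. The argument works equally well for compact $C^1$ hypersurfaces in any dimension.

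Inequality (\ref{main}) is close to the minimality results for the Mumford-Shah functional with a large fidelity term which were proved by calibrations, for more regular data, in \cite[Section~5]{ABD} and \cite{Mor}. The truncation may be regarded as an elementary substitute for those calibrations. Local minimality of uncracked configurations is studied in \cite{CGP}, by duality and by the maximum principle.

The slope is not lower semicontinuous (see \cite[Section~2]{DT}). The relaxed slope $|\overline{\partial\F}|(u,S)$ is the infimum of $\liminf_k|\partial\F|(u_k,S_k)$ among all sequences such that $u_k\to u$ strongly in $L^2(\Om)$, $\nabla u_k\wto\nabla u$ weakly in $L^2(\Om;\R^2)$, and $S_k$ $\sigma^2$-converges to $S$ (Definition~\ref{sigma}). Starting from $|\partial\F|_b$, and using the same sequences, one obtains $|\overline{\partial\F}|_b(u,S)$.

\begin{theorem}\label{relax}
Let $\partial\Om$ be of class $C^2$. Let $S\subset\Om$ be a compact set of finite length such that $S\sm F$ is a one dimensional $C^1$ manifold without boundary for some finite set $F\subset S$. Let $u\in SBV^2(\Om,S)\cap L^\infty(\Om)$, with $[u]\ne0$ $\hone$-a.e.\ on $S$, and let $f\in L^2(\Om)$. If
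\begin{equation}\label{div}
-{\rm div}(\nabla u)=f\quad\hbox{and}\quad|\nabla u|^2-{\rm div}(u\nabla u)\le fu\qquad\hbox{in }{\mathcal D}'(\Om)\,,
\end{equation}
then $|\overline{\partial\F}|_b(u,S)=2\|f\|$. If moreover
\begin{equation}\label{neu}
(\nabla u|\nabla\varphi)=(f|\varphi)\qquad\hbox{for every }\varphi\in C^\infty_c(\R^2)\,,
\end{equation}
then $|\overline{\partial\F}|(u,S)=2\|f\|$.
\end{theorem}

This is \cite[Theorem~1.4]{DT} without two of its hypotheses, namely that $f\in L^p(\Om)$ for some $p>2$ and that $\Om\sm S$ splits into Lipschitz sets near $F$. As in \cite{DT}, we open many small holes in $S$, forming a Neumann sieve, and then replace what remains by closed curves. In \cite{DT} the holes are provided by a density theorem for the $\Gamma$-limits associated with capacitary measures; see also \cite{Cor} and \cite{DFZ}. We use instead the fact that (\ref{div}) makes $u$ the solution of an obstacle problem for the jump. The multipliers of a penalized form of this problem give the sizes of the holes explicitly, and the error is estimated with the classical logarithmic correctors of \cite{CM}, \cite{Dam}, and \cite{Mur}. Quasicontinuous representatives, capacitary measures, and $\Gamma$-convergence are not needed.

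Theorem~\ref{smooth} is proved in Section~2 and Theorem~\ref{relax} in Section~3. No result of \cite{DT} is used.

\section{PROOF OF THE FORMULA FOR THE SLOPE}

We first recall the easy lower bound. For any pair $(u,S)$ with $u\in SBV^2(\Om,S)$, the competitors $v=u\pm\e\varphi$ give
\begin{equation}\label{lower}
2\,|(\nabla u|\nabla\varphi)|\le|\partial\F|_b(u,S)\,\|\varphi\|\qquad\hbox{for every }\varphi\in C^\infty_c(\Om)\,,\ \varphi\ne0\,.
\end{equation}
The upper bound needs only the Gauss-Green formula. We include its routine proof because $\nabla u$ is merely continuous.

\begin{lemma}\label{green}
Let $u$, $S$, and $f$ be as in Theorem~\ref{smooth}, and let $z\in SBV(\Om)\cap L^\infty(\Om)$. Assume that $z$ has zero trace on $\partial\Om$, or that $\partial u/\partial n=0$ on $\partial\Om$. Then
$$
(\nabla u|\nabla z)+\int_{S(z)\setminus S}[z]\,\frac{\partial u}{\partial n}\,d\hone=(f|z)\,.
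$$
\end{lemma}

\begin{proof}
Let $U:=\Om\sm S$, $d:=\dist(\cdot,\partial U)$, and $\chi_\e:=\min\{1,(d/\e-1)^+\}$. The function $\chi_\e z$ has compact support in $U$, where $\nabla u$ is continuous and has divergence $-f$. By mollifying $\nabla u$ we get
$$
\int_U\chi_\e\nabla u\cdot dDz+\frac1\e\int_{U\cap\{\e<d<2\e\}}z\,\nabla u\cdot\nabla d\,dx=(f|\chi_\e z)\,.
$$
It suffices to show that the second term tends to $0$ as $\e\to0$. For a.e.\ $x\in U$ the vector $\nabla d(x)$ is a unit normal to $S$ or to $\partial\Om$ at the point $y\in\partial U$ nearest to $x$. If the Neumann condition holds at $y$, then $|\nabla u(x)\cdot\nabla d(x)|\le\omega(d(x))$, where $\omega$ is a modulus of continuity of $\nabla u$ on the components of $U$. Since $\{d<2\e\}$ has area $O(\e)$, these points $x$ contribute $O(\omega(2\e))$.

Other points occur only when $z$ has zero trace. They contribute at most
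$$
\frac L\e\int_{\Om\cap\{\dist(\cdot,\partial\Om)<2\e\}}|z|\,dx\le C\,|Dz|\big(\Om\cap\{\dist(\cdot,\partial\Om)<C\e\}\big)\,,
$$
as one sees by integrating along segments transversal to $\partial\Om$. The right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
We may assume that $\F(v,S\cup S(v))<+\infty$. Let
$$
\delta:=\frac1{4L}\,,\qquad z:=(-\delta)\lor(v-u)\land\delta\,,\qquad A:=\{|v-u|>\delta\}\,.
$$
Then $z\in SBV(\Om)\cap L^\infty(\Om)$, $\|z\|\le\|v-u\|$, $|[z]|\le2\delta$, and $S(z)\sm S\subset S(v)\sm S$. Moreover $z$ has zero trace whenever $v-u$ does.

Outside $A$ we have $\nabla v=\nabla u+\nabla z$ a.e., while on $A$ we have $\nabla z=0$ a.e. In both cases
$$
|\nabla u|^2-|\nabla v|^2\le-2\,\nabla u\cdot\nabla z+L^2\,1_A\,.
$$
We integrate this inequality, and we apply Lemma~\ref{green} and Chebyshev's inequality:
\begin{align*}
\|\nabla u\|^2-\|\nabla v\|^2
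&\le-2(f|z)+2\int_{S(z)\setminus S}[z]\,\frac{\partial u}{\partial n}\,d\hone+L^2|A|\\
&\le2\|f\|\,\|v-u\|+4\delta L\,\hone(S(v)\sm S)+\frac{L^2}{\delta^2}\,\|v-u\|^2\,.
\end{align*}
Since $4\delta L=1$, this is (\ref{main}). Dividing by $\|v-u\|$ we see that the slope under consideration is at most $2\|f\|$. The opposite inequality follows from (\ref{lower}), because $(\nabla u|\nabla\varphi)=(f|\varphi)$ for $\varphi\in C^\infty_c(\Om\sm S)$ and these functions are dense in $L^2(\Om)$.
\end{proof}

\section{PROOF OF THE FORMULA FOR THE RELAXED SLOPE}

The convergence of cracks used in the relaxation comes from \cite{DFT}.

\begin{definition}\label{sigma}
A sequence of sets $S_k\subset\Om$ $\sigma^2$-converges to $S\subset\Om$ if $\sup_k\hone(S_k)<+\infty$ and the following properties hold.
\begin{itemize}
\item[(a)] Whenever $k_j\to\infty$, the functions $z_j\in SBV^2(\Om,S_{k_j})$ are uniformly bounded, $z_j\to z$ a.e., and $\nabla z_j\wto\nabla z$ weakly in $L^2$, the limit $z$ belongs to $SBV^2(\Om,S)$.
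\item[(b)] There are uniformly bounded functions $z_k\in SBV^2(\Om,S_k)$ and a function $z\in SBV^2(\Om,S)$ such that $z_k\to z$ a.e., $\nabla z_k\wto\nabla z$ weakly in $L^2$, and $S(z)=S$ up to an $\hone$-negligible set.
\end{itemize}
\end{definition}

From now on $u$, $S$, $F$, and $f$ are as in Theorem~\ref{relax}. Its two assertions are proved together, and we refer to them as the Dirichlet case and the Neumann case. For a compact set $K\subset\Om$ of zero area, $H(K)$ denotes $H^1(\Om\sm K)$ in the Neumann case, and the subspace of functions with zero trace on $\partial\Om$ in the Dirichlet case. We set
$$
\langle v,\varphi\rangle:=(\nabla v|\nabla\varphi)+(v|\varphi)\,,\quad
\|v\|_1^2:=\langle v,v\rangle\,,\quad g:=f+u\,,\quad E(v):=\|\nabla v\|^2+\|v-g\|^2.
$$
We fix $w\in H^1(\Om)$ equal to $u$ near $\partial\Om$ and to $0$ near $S$. Let $u_K$ be the unique minimizer of $E$ on $w+H(K)$, so that
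\begin{equation}\label{uK}
\langle u_K,\varphi\rangle=(g|\varphi)\qquad\hbox{for every }\varphi\in H(K)\,.
\end{equation}

To work near $S$ we flatten it. Let $D_\rho$ be the open disc with centre $0$ and radius $\rho\le1$ in the $(s,t)$ plane, and let $0<\eta\le1$. An \emph{$\eta$-cell} of radius $\rho$ is a set $B=\Phi(D_\rho)\subset\subset\Om\sm F$, where $\Phi(s,t)=(s,\gamma(s)+t)$ in suitable Cartesian coordinates, $\gamma$ is $C^1$, $|\gamma'|\le\eta$, and $B\cap S=\Phi(D_\rho\cap\{t=0\})$. Every point of $S\sm F$ lies in an $\eta$-cell. We identify $B$ with $D_\rho$ through $\Phi$. This preserves areas, and it changes $\int\nabla v\cdot\nabla\varphi\,dx$ by at most $C\eta\|\nabla v\|_B\|\nabla\varphi\|_B$, where $\|\cdot\|_B$ is the norm of $L^2(B)$.

For $v\in H^1(\Om\sm S)$ and $h\in H^1_0(D_\rho)$ we define
$$
Jv(s,t):=v(s,|t|)-v(s,-|t|)\,,\qquad Rh(s,t):=\tfrac12\,{\rm sign}(t)\,h(s,t)\,,
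$$
and we extend $Rh$ by $0$ outside $B$. Then $Jv\in H^1(D_\rho)$, its trace on $\{t=0\}$ is $[v]$, and $\|\nabla Jv\|\le C\|\nabla v\|_B$. Likewise $Rh\in H(S)$, its jump is the trace of $h$ on $\{t=0\}$, and $\|Rh\|_1\le C\|h\|_{H^1}$. If $h$ is even in $t$, then
\begin{equation}\label{flat}
\Big|(\nabla Rh|\nabla\varphi)-\frac14\int_{D_\rho}\nabla h\cdot\nabla J\varphi\,dx\Big|\le C\eta\,\|\nabla h\|\,\|\nabla\varphi\|_B
\qquad\hbox{for }\varphi\in H(S)\,.
\end{equation}
The constants $C$ never depend on $\eta$ or $\rho$.

We can now interpret (\ref{div}) as an obstacle problem.

\begin{lemma}\label{obstacle}
The function $u$ is the unique minimizer of $E$ among the functions $v\in w+H(S)$ such that $|[v]|\le|[u]|$ $\hone$-a.e.\ on $S$.
\end{lemma}

\begin{proof}
Let $\ell(z):=(\nabla u|\nabla z)-(f|z)$. Since $E(u+z)=E(u)+2\ell(z)+\|z\|_1^2$, we have to prove that $\ell(z)\ge0$ for every $z\in H(S)$ whose jump lies between $0$ and $-2[u]$. By (\ref{div}), (\ref{neu}), and density, $\ell$ vanishes on $H(\emptyset)$. By (\ref{div}) and mollification, $\ell(\psi u)\le0$ for every nonnegative $\psi\in H^1(\Om)\cap L^\infty(\Om)$ with compact support.

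The condition on $[z]$ is preserved if we truncate $z$ or multiply it by a Lipschitz function with values in $[0,1]$. We may therefore suppose first that $z$ is bounded and then, using logarithmic cut-off functions, that it vanishes near $F$. By a partition of unity we may finally suppose that $z$ has compact support in a cell.

Let $X:=Ju$, and let $Z$ be the pointwise projection of $Jz$ onto the interval with endpoints $0$ and $-2X$. Then $Z$ is a bounded $H^1$ function with compact support in the cell, its trace on $\{t=0\}$ is $[z]$, $XZ\le0$, and $|Z|\le2|X|$. Put
$$
\psi_\e:=\frac{-XZ}{X^2+\e^2}\ge0\,,\qquad h_\e:=Z+\psi_\e X=\frac{\e^2Z}{X^2+\e^2}\,.
$$
The function $z+\psi_\e u-Rh_\e$ has no jump, hence $\ell(z)=\ell(Rh_\e)-\ell(\psi_\e u)\ge\ell(Rh_\e)$. Moreover
$$
|h_\e|\le\e\,,\qquad|\nabla h_\e|\le\frac{\e^2}{X^2+\e^2}\,\big(|\nabla Z|+4|\nabla X|\big)\,.
$$
As $\nabla Z=\nabla X=0$ a.e.\ on $\{X=0\}$, dominated convergence gives $h_\e\to0$ in $H^1$. Therefore $\ell(z)\ge0$.
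\end{proof}

The next lemma constructs the sieve. Let $m_r(h)$ be the mean value of $h\in H^1(D_r)$ on $\partial D_r$. The Poincar\'e and trace inequalities give, by scaling,
\begin{equation}\label{poinc}
\frac1{r^2}\int_{D_r}|h-m_r(h)|^2dx+\frac1r\int_{-r}^r|h(s,0)-m_r(h)|^2ds\le C\int_{D_r}|\nabla h|^2dx\,.
\end{equation}

\begin{lemma}\label{sieve}
There are compact sets $K_\eta\subset S$, $0<\eta<1$, such that $u_{K_\eta}\to u$ in $L^2(\Om)$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Choose finitely many disjoint compact arcs in $S\sm F$, each a graph with slope at most $\eta$, which cover $S$ up to a set of length $\eta/2$. Take $\rho\le\eta^2$ small, and place cells of radius $\rho$ side by side along these arcs. We obtain disjoint $\eta$-cells $B_1,\dots,B_N$, on which $w=0$, covering $S$ up to a set of length $\eta$. Their total area is at most $C\rho$, since $2N\rho\le\hone(S)$. Let $J_i$ and $R_i$ be the corresponding operators, and let $a_i(v):=m_\rho(J_iv)$.

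\emph{Step 1: penalization.} Let $v_\eta$ minimize on $w+H(S)$ the strictly convex functional
$$
E(v)+\eta\sum_i\big((|a_i(v)|-|a_i(u)|)^+\big)^2.
$$
The minimum is at most $E(u)$, so $\|v_\eta\|_1\le C$. Applying (\ref{poinc}) to $J_iv_\eta$ and $J_iu$ we find
$$
\sum_i\int_{S\cap B_i}\big((|[v_\eta]|-|[u]|)^+\big)^2d\hone\le C\,\frac\rho\eta\,E(u)+C\rho\,\big(\|\nabla v_\eta\|^2+\|\nabla u\|^2\big)\le C\eta\,.
$$
Thus $(|[v_\eta]|-|[u]|)^+\to0$ in measure on $S$. The trace operators are compact on compact arcs of $S\sm F$. Hence every weak limit point $v$ of $v_\eta$ satisfies $|[v]|\le|[u]|$, as well as $E(v)\le E(u)$. By Lemma~\ref{obstacle} we have $v=u$. Since $E(v_\eta)\le E(u)$, the convergence is strong: $\|v_\eta-u\|_1\to0$.

Let $\alpha_i:=a_i(v_\eta)$. The Euler equation of $v_\eta$ has the form
\begin{equation}\label{euler}
\langle v_\eta,\varphi\rangle+\sum_ic_i\alpha_i\,a_i(\varphi)=(g|\varphi)\qquad\hbox{for every }\varphi\in H(S)\,,
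\end{equation}
where $c_i:=\eta\,(1-|a_i(u)|/|\alpha_i|)^+\in[0,\eta]$, and $c_i:=0$ if $\alpha_i=0$. The choice $\varphi=v_\eta-w$ gives
\begin{equation}\label{sums}
\sum_ic_i\alpha_i^2\le C\,,\qquad\hbox{hence}\qquad\sum_ic_i^2\alpha_i^2\le C\eta\,.
\end{equation}

\emph{Step 2: the holes.} We discard the cells with $c_i=0$. In each remaining cell we remove from $S$ the arc $\{|s|<r_i,\ t=0\}$, where
$$
r_i:=\rho\,e^{-\pi/(2c_i)}\le\rho/2\,.
$$
Let $K_\eta$ be the compact set which is left. Then $H(K_\eta)$ consists of the functions of $H(S)$ with no jump on these holes. The function $\omega_i(x):=\min\{1,\frac{2c_i}\pi\log(\rho/|x|)\}$ belongs to $H^1_0(D_\rho)$ and equals $1$ on $D_{r_i}$. In polar coordinates one finds, for every $h\in H^1(D_\rho)$,
\begin{equation}\label{log}
\|\omega_i\|^2\le c_i^2\,,\qquad\|\nabla\omega_i\|^2=4c_i\,,\qquad
\int_{D_\rho}\nabla\omega_i\cdot\nabla h\,dx=4c_i\big(m_{r_i}(h)-m_\rho(h)\big)\,.
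\end{equation}
Take $\zeta\in C^\infty_c(D_\rho)$ with $0\le\zeta\le1$, $\zeta=1$ on $D_{\rho/2}$, and $|\nabla\zeta|\le C/\rho$. Define
$$
p:=\sum_i\alpha_iR_i\omega_i\,,\qquad q:=\sum_iR_i\big(\zeta\,(J_iv_\eta-\alpha_i)\big)\,.
$$
By (\ref{sums}) and (\ref{log}) we have $\|p\|\le C\sqrt\eta$. By (\ref{poinc}) we have $\|q\|_1^2\le C\sum_i\|\nabla v_\eta\|^2_{B_i}$. This tends to $0$, because $\nabla v_\eta$ converges strongly and the total area of the cells tends to $0$.

On the holes $p+q$ has the same jump as $v_\eta$. Therefore $\varphi:=u_{K_\eta}-v_\eta+p+q$ belongs to $H(K_\eta)$. From (\ref{uK}) and (\ref{euler}) we get
$$
\langle u_{K_\eta}-v_\eta,\varphi\rangle=\sum_ic_i\alpha_i\,a_i(\varphi)\,,
$$
while (\ref{flat}), (\ref{sums}), and (\ref{log}) give
$$
(\nabla p|\nabla\varphi)\le\sum_ic_i\alpha_i\big(m_{r_i}(J_i\varphi)-a_i(\varphi)\big)+C\eta\|\nabla\varphi\|\,.
$$
When we add these relations the terms containing $a_i(\varphi)$ cancel. Since $J_i\varphi$ vanishes on the hole, (\ref{poinc}) with $r=r_i$ yields $|m_{r_i}(J_i\varphi)|\le C\|\nabla\varphi\|_{B_i}$. Consequently, by (\ref{sums}),
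$$
\|\varphi\|_1^2\le C\sum_ic_i|\alpha_i|\,\|\nabla\varphi\|_{B_i}+\big(C\eta+\|p\|+\|q\|_1\big)\|\varphi\|_1
\le\big(C\sqrt\eta+\|q\|_1\big)\|\varphi\|_1\,.
$$
Thus $\|\varphi\|_1\to0$, and $u_{K_\eta}-u=(v_\eta-u)+\varphi-p-q\to0$ in $L^2(\Om)$.
\end{proof}

It remains to replace the sieve by closed curves. We use the standard $L^p$ regularity theory (see \cite[Section~2.4]{Gri}) in the following form. Let $U$ be a bounded open set of class $C^2$, and prescribe on each component of $\partial U$ either a Dirichlet datum in $C^\infty(\R^2)$ or the homogeneous Neumann condition. If $h$ is bounded, the weak solution of $-\Delta v+v=h$ belongs to $W^{2,p}(U)$ for every $p<+\infty$, and hence to $C^1(\overline U)$.

\begin{lemma}\label{curves}
For every compact set $K\subset S$ there are triples $(v_j,\Sigma_j,f_j)$ which satisfy the hypotheses of Theorem~\ref{smooth}, including the condition on $\partial\Om$ in the Neumann case, and such that
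$$
v_j\to u_K\,,\qquad\nabla v_j\to\nabla u_K\,,\qquad f_j\to g-u_K\qquad\hbox{strongly in }L^2.
$$
Each $\Sigma_j$ is compact and lies within distance $2/j$ of $K$, and $\hone(\Sigma_j)$ is bounded independently of $j$ and $K$.
\end{lemma}

\begin{proof}
We consider only large $j$. Cover $K$ by finitely many open discs with centres $y_l\in K$ and radii $\tau_l<1/j$, with $\sum_l\tau_l\le\hone(S)+1$. Fix a nonnegative $\beta\in C^\infty_c(D_2)$ equal to $1$ on $D_1$, and let $\psi(x):=\sum_l\beta((x-y_l)/\tau_l)$. Then $\psi\ge1$ on $K$ and $\int|\nabla\psi|\,dx\le C$. By Sard's theorem and the coarea formula there is a regular value $\lambda\in{]0,1[}$ such that $\Sigma_j:=\{\psi=\lambda\}$ has length at most $2C$. The set $A_j:=\{\psi\ge\lambda\}$ contains $K$ and lies within distance $2/j$ of it, so $|A_j|\to0$.

Choose $w_j,g_j\in C^\infty(\R^2)$ with $w_j\to w$ in $H^1(\Om)$ and $g_j\to g$ in $L^2(\Om)$. Let $v_j$ minimize $E_j(v):=\|\nabla v\|^2+\|v-g_j\|^2$ on $w_j+H(\Sigma_j)$, and put $f_j:=g_j-v_j$. By the regularity result above, $(v_j,\Sigma_j,f_j)$ satisfies the hypotheses of Theorem~\ref{smooth}.

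The competitor $(u_K+w_j-w)1_{\Om\setminus A_j}$ shows that $\limsup_jE_j(v_j)\le E(u_K)$. Since $\Sigma_j$ eventually avoids each compact subset of $\overline\Om\sm K$, every weak limit point of $(v_j,\nabla v_j)$ in $L^2$ has the form $(v,\nabla v)$ with $v\in w+H(K)$. By lower semicontinuity $E(v)\le E(u_K)$, so $v=u_K$. It follows that $E_j(v_j)\to E(u_K)$, and the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relax}]
Apply (\ref{lower}) along any admissible sequence and pass to the limit. By (\ref{div}) we get $2|(f|\varphi)|\le|\overline{\partial\F}|_b(u,S)\|\varphi\|$ for every nonzero $\varphi\in C^\infty_c(\Om)$. Hence both relaxed slopes are at least $2\|f\|$.

For the opposite inequality, note that $\|\nabla u_K\|^2\le E(w)$ for every $K$ and that $g-u=f$. Lemmas~\ref{sieve} and~\ref{curves} and a diagonal argument provide triples $(u_k,S_k,f_k)$ to which Theorem~\ref{smooth} applies, with the following properties: $u_k\to u$ in $L^2(\Om)$ and a.e., $f_k\to f$ in $L^2(\Om)$, the sequences $\|\nabla u_k\|$ and $\hone(S_k)$ are bounded, and $S_k$ lies within distance $1/k$ of $S$. The relevant slope of $(u_k,S_k)$ equals $2\|f_k\|$, which tends to $2\|f\|$. We only have to check that this sequence is admissible.

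Suppose that $z_k\in SBV^2(\Om,S_k)$, that $z_k\to z$ in $L^2(\Om)$, and that $\|\nabla z_k\|$ is bounded. Since $S_k$ eventually avoids each compact subset of $\Om\sm S$, we have $z\in H^1(\Om\sm S)$ and $\nabla z_k\wto\nabla z$ weakly in $L^2$. In particular $\nabla u_k\wto\nabla u$.

The same remark, applied to subsequences, gives property (a) of Definition~\ref{sigma}. Indeed, $S$ is closed and has finite length, so every bounded function in $H^1(\Om\sm S)$ belongs to $SBV^2(\Om,S)$ (see \cite[Proposition~4.4]{AFP}). For property (b) we take $z=u$ and let $z_k$ be the truncation of $u_k$ at height $\|u\|_{L^\infty}$. The hypothesis $[u]\ne0$ ensures that $S(u)=S$ up to an $\hone$-negligible set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD} Alberti G., Bouchitt\'e G., Dal Maso G.: The calibration method for the Mumford-Shah functional and free-discontinuity problems. {\it Calc. Var. Partial Differential Equations} {\bf 16} (2003), 299--333.

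\bibitem{AFP} Ambrosio L., Fusco N., Pallara D.: {\it Functions of Bounded Variation and Free Discontinuity Problems.} Oxford University Press, Oxford, 2000.

\bibitem{AGS} Ambrosio L., Gigli N., Savar\'e G.: {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures.} Birkh\"auser, Basel, 2005.

\bibitem{CGP} Chambolle A., Giacomini A., Ponsiglione M.: Crack initiation in brittle materials. {\it Arch. Ration. Mech. Anal.} {\bf 188} (2008), 309--349.

\bibitem{CM} Cioranescu D., Murat F.: Un terme \'etrange venu d'ailleurs. {\it Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol.~II}, 98--138, Pitman, Boston, 1982.

\bibitem{Cor} Cortesani G.: Asymptotic behaviour of a sequence of Neumann problems. {\it Comm. Partial Differential Equations} {\bf 22} (1997), 1691--1729.

\bibitem{DFT} Dal Maso G., Francfort G.A., Toader R.: Quasistatic crack growth in nonlinear elasticity. {\it Arch. Ration. Mech. Anal.} {\bf 176} (2005), 165--225.

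\bibitem{DFZ} Dal Maso G., Franzina G., Zucco D.: Transmission conditions obtained by homogenisation. arXiv:1805.01736, 2018.

\bibitem{DT} Dal Maso G., Toader R.: On a notion of unilateral slope for the Mumford-Shah functional. {\it NoDEA Nonlinear Differential Equations Appl.} {\bf 13} (2007), 713--734; arXiv:math/0410525.

\bibitem{Dam} Damlamian A.: Le probl\`eme de la passoire de Neumann. {\it Rend. Sem. Mat. Univ. Politec. Torino} {\bf 43} (1985), 427--450.

\bibitem{Gri} Grisvard P.: {\it Elliptic Problems in Nonsmooth Domains.} Pitman, Boston, 1985.

\bibitem{Mor} Morini M.: Global calibrations for the non-homogeneous Mumford-Shah functional. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 1} (2002), 603--648.

\bibitem{Mur} Murat F.: The Neumann sieve. {\it Nonlinear Variational Problems (Isola d'Elba, 1983)}, 24--32, Pitman, Boston, 1985.

\end{thebibliography}

\end{document}
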